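\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\lens}{\mathcal L_\gamma}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bh}{\mathbf h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Quasi-Hermiticity of XXZ and XYZ Spin-Chains:\\
an Arithmetic Phase Diagram from Complex Boundary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all complex values of the anisotropy and of the two diagonal boundary fields for which the open XXZ spin-chain has real spectrum at every length. Outside the Hermitian case the fields must be complex conjugate and the anisotropy must be $\Delta=\cos\gamma$ with $0<\gamma<\pi$. If $\gamma/\pi$ is a fraction with denominator $m$, the allowed fields fill a lens with angle $2\pi/m$. If $\gamma/\pi$ is irrational, they fill a segment of the imaginary axis. Korff's unit disc for the XX chain is the case $m=2$. Inside the lens we give an explicit metric operator by mapping the model into a Hermitian chain with a boundary impurity. Outside it we prove that every sufficiently long chain has non-real eigenvalues. A second construction establishes quasi-Hermiticity at every length for XYZ chains with non-diagonal complex boundary fields.
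\end{abstract}

\section{Introduction}

A non-Hermitian Hamiltonian $H$ generates a unitary time evolution in a modified inner product if it is \emph{quasi-Hermitian} \cite{SGH}, that is, if
\begin{equation}\label{eta}
\eta H=H^*\eta
\end{equation}
for some positive definite $\eta$, called a metric. In finite dimensions this is equivalent to $H$ being diagonalisable with real spectrum. We study this property for the XXZ Hamiltonian on $V^{\otimes M}$, with $V=\mathbb C^2$ and $M\ge2$,
\begin{equation}\label{H}
H=\frac12\sum_{x=1}^{M-1}\left[\sigma^x_x\sigma^x_{x+1}+\sigma^y_x\sigma^y_{x+1}+\Delta\,\sigma^z_x\sigma^z_{x+1}\right]+\frac{\alpha\sigma_1^z+\beta\sigma_M^z}{2},
\qquad \Delta,\alpha,\beta\in\mathbb C .
\end{equation}

Korff \cite{K} proved that $H$ is quasi-Hermitian for every $M$ when $\Delta=0$, $\beta=\bar\alpha$ and $|\alpha|<1$. The chain is then a free fermion model, and his metric is a sum over its eigenstates. The free model has since been studied in detail \cite{JS,B,BJ}. In particular, Barnett and Joglekar \cite{BJ} identify the closed disc as the exact domain of real spectrum for non-real $\alpha$ in the limit of long chains.

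For $\Delta\neq0$ the best understood case is the $U_q(sl_2)$-invariant one, $\alpha=-\beta=\pm i\sqrt{1-\Delta^2}$. Korff and Weston \cite{KW} constructed metrics there under restrictions on $q$ or on the state space. Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin \cite{MRRS} proved that the spectrum is always real. For imaginary fields $\alpha=-\beta=ig$, Wang, Li, Song and Wang \cite{WLSW} located the breaking of $PT$-symmetry at $\Delta^2+g^2=1$, using the Bethe ansatz in the thermodynamic limit together with numerical diagonalisation. Complex conjugate fields at $\Delta=1$ were analysed by Kattel, Pasnoori and Andrei \cite{KPA}.

\subsection{From the unit disc to a family of lenses}

For $0<\gamma<\pi$ define
\begin{equation}\label{lens}
\lens=\begin{cases}
\left\{\alpha\in\mathbb C:\ |\alpha|^2+2\sin\gamma\,\cot\frac{\pi}{m}\,|\Re\alpha|<\sin^2\gamma\right\}, &\gamma=\frac{\pi l}{m},\ \gcd(l,m)=1,\\[4pt]
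\{ig:\ -\sin\gamma<g<\sin\gamma\}, &\gamma/\pi\notin\mathbb Q .
\end{cases}
\end{equation}
In the first case $\lens$ is bounded by two circular arcs, which meet at $\pm i\sin\gamma$ with angle $2\pi/m$. For $\gamma=\pi/2$ it is the unit disc.

\begin{theorem}\label{main}
Let $\Delta,\alpha,\beta$ be complex numbers, not all real. The following are equivalent.
\begin{enumerate}
\item[(a)] $H$ has real spectrum for every $M\ge2$.
\item[(b)] $H$ has real spectrum for infinitely many $M$.
\item[(c)] $\Delta=\cos\gamma$ with $0<\gamma<\pi$, $\beta=\bar\alpha$, and $\alpha$ lies in the closure $\overline{\lens}$.
\end{enumerate}
If (c) holds, then $H$ is quasi-Hermitian for every $M$, with one possible exception: when $\gamma/\pi$ is rational, for each $M$ there may be finitely many $\alpha$ on the boundary of the lens at which $H$ has Jordan blocks. These $\alpha$ are algebraic numbers.
\end{theorem}

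The answer is discontinuous in the interaction. If $\alpha$ is neither real nor imaginary, then (\ref{lens}) bounds $m$, so only finitely many $\Delta$ give real spectrum at all lengths. In particular, every sufficiently weak non-zero interaction destroys the reality found in \cite{K} at such an $\alpha$. On the imaginary axis the theorem proves the threshold reported in \cite{WLSW}. At $\Delta=1$ it shows that the unbroken phase of \cite{KPA}, obtained from excitations above the antiferromagnetic ground state, does not extend to the whole spectrum of a long chain.

\subsection{Plan of the article and further results}

\begin{itemize}
\item Section 2 reduces the problem to the $PT$-invariant case and writes the lens as an intersection of discs $|p_j|\le1$, one for each particle number $j$.
\item Section 3 constructs the metric without using Bethe roots. It also identifies $H$ with the restriction of a Hermitian \emph{nearest-neighbour} Hamiltonian to an invariant subspace.
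\item Section 4 proves the converse. It determines the first particle sector in which non-real eigenvalues occur and computes the limit of a sequence of them as $M\to\infty$.
\item Section 5 treats the boundary of the lens and completes the proof of Theorem \ref{main}.
\item Section 6 drops the axial symmetry. Theorem \ref{xyz} proves quasi-Hermiticity for XYZ chains with non-diagonal boundary fields. For the fields $\pm ig\sigma^z/2$ and $J_x,J_y>0$, its condition is $g^2+J_z^2<\min(J_x^2,J_y^2)$.
\end{itemize}

\section{Real spectrum and PT-invariance}

Put $n_x=(1+\sigma_x^z)/2$ and label the spin basis by occupation numbers $\nu_x\in\{0,1\}$. The particle number $N=\sum_xn_x$ is conserved. With
\[
a=\alpha+\Delta,\qquad b=\beta+\Delta,\qquad E_0=\tfrac12\left[(M-1)\Delta-\alpha-\beta\right]
\]
we have $H=E_0+K$, where
\begin{equation}\label{K}
K=\sum_{x=1}^{M-1}k_{x,x+1}+(a-2\Delta)n_1+b\,n_M,\qquad
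k_{x,y}=\sigma_x^+\sigma_y^-+\sigma_x^-\sigma_y^+-2\Delta(1-n_x)n_y .
\end{equation}

\begin{lemma}\label{reduce}
If $H$ has real spectrum for one $M\ge2$, then $\Delta$ is real, and either $\alpha,\beta$ are real or $\beta=\bar\alpha$.
\end{lemma}

\begin{proof}
The two polarised states have energies $\frac12[(M-1)\Delta\pm(\alpha+\beta)]$, so $\Delta$, $a+b$ and $E_0$ are real. In the one-particle sector the trace of $(K+2\Delta)^2$ is $a^2+b^2+2(M-1)$. Hence $ab$ is real, and $a,b$ are the roots of a real quadratic polynomial.
\end{proof}

For real $\Delta$ and $\beta=\bar\alpha$ we have $PHP=THT=H^*$, where $P$ reverses the order of the sites and $T$ is complex conjugation in the spin basis.

\subsection{Chebyshev polynomials and the lens}

Let $[j]$ and $p_j$, $j\in\mathbb Z$, be the solutions of
\begin{equation}\label{rec}
f_{j+1}+f_{j-1}=2\Delta f_j
\end{equation}
with $[0]=0$, $[1]=1$ and $p_0=1$, $p_1=a$. Thus $p_j=a[j]-[j-1]$. For any two solutions of (\ref{rec}), the Wronskian $f_jg_{j-1}-f_{j-1}g_j$ is independent of $j$. This gives
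\begin{equation}\label{wr}
\begin{aligned}
&[j]p_{j-1}-[j-1]p_j=1, &\qquad& [j]p_j-[j-1]p_{j+1}=a,\\
&[j]^2-[j+1][j-1]=1, && p_j^2-p_{j+1}p_{j-1}=1-2\Delta a+a^2 .
\end{aligned}
\end{equation}
Let $m\ge2$ be the least positive integer with $[m]=0$, and put $m=\infty$ if there is none. For $\Delta=\cos\gamma$ we have $[j]=\sin j\gamma/\sin\gamma$, so this agrees with (\ref{lens}).

\begin{lemma}\label{discs}
Let $\Delta$ be real and $\alpha$ non-real. Then no $p_j$ vanishes. We have $|p_j|\le1$ for all $j\ge1$ if and only if $\Delta=\cos\gamma\in(-1,1)$ and $\alpha\in\overline{\lens}$. If $\alpha\in\lens$, then $|p_j|<1$ for $1\le j<m$.
\end{lemma}

\begin{proof}
We have $\Im p_j=[j]\Im\alpha$, and $p_j=\pm1$ when $[j]=0$. So $p_j\ne0$. If $|\Delta|\ge1$, then $|[j]|\ge j$ and the $p_j$ are unbounded. If $\Delta=\cos\gamma\in(-1,1)$, then $p_j=\cos j\gamma+\alpha[j]$, and for $[j]\neq0$
\begin{equation}\label{disc}
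1-|p_j|^2=[j]^2\left(\sin^2\gamma-|\alpha|^2-2\sin\gamma\,\cot(j\gamma)\,\Re\alpha\right).
\end{equation}
For $\gamma=\pi l/m$ the extreme finite values of $\cot j\gamma$ are $\pm\cot(\pi/m)$. For irrational $\gamma/\pi$ these values are unbounded in both directions. The claims follow.
\end{proof}

\section{The metric operator from a boundary impurity}

We shall transport the left boundary field along the chain until it meets the right one. The tool is a divergence relation of Sutherland's type \cite{S} with an infinite-dimensional auxiliary space, as used by Prosen for boundary driven chains \cite{P}. The idea of pulling back a metric from a Hermitian chain with one spin fewer comes from \cite{MRRS}.

\subsection{An intertwiner in matrix product form}

In this subsection $\Delta,a,b$ are arbitrary. Let $\mathcal F$ be the span of orthonormal vectors $\ket j$, $j\ge0$. We call $j$ the level. Define
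\begin{align*}
A\ket j&=p_j\ket j, & B\ket j&=\ket{j+1}, & A_+\ket j&=p_{j+1}\ket j,\\
C\ket j&=[j]\,p_{j-1}\ket{j-1}, & D\ket j&=[j]\ket j, & D_-\ket j&=[j-1]\ket j .
\end{align*}
On $V\otimes\mathcal F$, with rows and columns indexed by $\nu=0,1$, put
\[
L=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad
Z=-\begin{pmatrix}A_+&2\Delta B\\ 0&D_-\end{pmatrix}.
\]
Both conserve $\nu+j$. We write $L_x,Z_x$ for their action on site $x$ and $\mathcal F$.

\begin{lemma}\label{suth}
$[k_{1,2},L_2L_1]=L_2Z_1-Z_2L_1$.
\end{lemma}

\begin{proof}
We compare the entries $(\nu_1'\nu_2'|\nu_1\nu_2)$, where primes mark outgoing indices. The four entries with $\nu_1'=\nu_2'$ and $\nu_1=\nu_2$ vanish on both sides. The others are
\[
\begin{array}{c|c|c}
\text{entry}&\text{left side}&\text{right side}\\ \hline
(00|01)&2\Delta BA-AB&2\Delta BA-BA_+\\
(00|10)&-BA&A_+B-2\Delta AB\\
(01|00)&AC-2\Delta CA&-CA_+\\
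(10|00)&CA&A_+C\\
(01|11)&BD-2\Delta DB&D_-B-2\Delta DB\\
(10|11)&DB&2\Delta BD-BD_-\\
(11|01)&2\Delta DC-CD&D_-C\\
(11|10)&-DC&-CD_-\\
(01|10)&-2\Delta CB&-2\Delta CB\\
(10|01)&2\Delta BC&2\Delta BC\\
(01|01)&BC-CB&D_-A-DA_+\\
(10|10)&CB-BC&A_+D-AD_-
\end{array}
\]
Applied to $\ket j$, each of the first ten rows is either immediate or an instance of (\ref{rec}). The last two both read $[j](p_{j+1}+p_{j-1})=([j+1]+[j-1])p_j$, which also follows from (\ref{rec}).
\end{proof}

Next set
\[
\tilde p_j=b[j]-[j-1],\qquad u_j=p_{j-1}-b\,p_j,\qquad v_j=[j]\,p_{j-1}\tilde p_{j-1}.
\]
By the definitions and (\ref{wr}),
\begin{equation}\label{u}
u_j=(a+b)[j-1]-ab[j]-[j-2],\qquad [j]u_j=1-p_j\tilde p_j .
\end{equation}
Define $G$ on $V\otimes\mathcal F$ by $G\ket{0,0}=0$ and, on the ordered pair $\ket{0,j},\ket{1,j-1}$ with $j\ge1$, by
\begin{equation}\label{G}
G=\begin{pmatrix}-[j]u_{j-1}&u_j\\ v_j&[j-1]u_j\end{pmatrix}.
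\end{equation}
The key property of $G$ is that it is symmetric under $a\leftrightarrow b$.

\begin{lemma}\label{GL}
$GL=Z+aL+bLn$, where $n$ is the occupation number on $V$.
\end{lemma}

\begin{proof}
Both sides annihilate $\ket{0,0}$. On the pair $\ket{0,j},\ket{1,j-1}$,
\[
L=\begin{pmatrix}p_j&1\\ {[j]}p_{j-1}&[j-1]\end{pmatrix},\qquad
Z=-\begin{pmatrix}p_{j+1}&2\Delta\\ 0&[j-2]\end{pmatrix}.
\]
Using (\ref{wr}) and the fact that $u_j$ solves (\ref{rec}), we find
\begin{align*}
(GL)_{11}&=[j](p_{j-1}^2-p_jp_{j-2})=(1-2\Delta a+a^2)[j]=ap_j-p_{j+1},\\
(GL)_{12}&=[j-1]u_j-[j]u_{j-1}=-u_0=a+b-2\Delta,\\
(GL)_{21}&=[j]p_{j-1}\big([j-1]p_{j-1}-[j-2]p_j\big)=a[j]p_{j-1},\\
(GL)_{22}&=b[j-1]+p_{j-1}=(a+b)[j-1]-[j-2].\qedhere
\end{align*}
\end{proof}

Since $C\ket0=D\ket0=0$, the first site is empty in $L_M\cdots L_1(\psi\otimes\ket0)$ for every $\psi\in V^{\otimes M}$. Deleting that site defines a map
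\begin{equation}\label{Phi}
\Phi:V^{\otimes M}\to V^{\otimes(M-1)}\otimes\mathcal F,\qquad
L_M\cdots L_1(\psi\otimes\ket0)=\ket{\nu_1=0}\otimes\Phi\psi .
\end{equation}
On the target space, whose spins are labelled $2,\dots,M$, put
\[
\hat K=-2\Delta n_2+\sum_{x=2}^{M-1}k_{x,x+1}+G_M .
\]
This operator conserves the sum of the particle number and the level. The map $\Phi$ sends the $N$-particle sector to the sector in which this sum is $N$.

\begin{proposition}\label{inter}
We have $\Phi K=\hat K\Phi$. Moreover, $\Phi$ followed by the projection onto the levels $0$ and $1$ is bijective.
\end{proposition}

\begin{proof}
Summing Lemma \ref{suth} over the bonds gives
\[
\Big[\sum_{x=1}^{M-1}k_{x,x+1},\,L_M\cdots L_1\Big]=L_M\cdots L_2Z_1-Z_ML_{M-1}\cdots L_1 .
\]
Apply this to $\ket0\in\mathcal F$ and take the component in which the first outgoing site is empty. The left side becomes $(\hat K-G_M)\Phi-\Phi\sum_xk_{x,x+1}$. Since $A_+\ket0=aA\ket0$, the first term on the right becomes $\Phi\,(-a+(a-2\Delta)n_1)$. By Lemma \ref{GL} the second contributes $-G_M\Phi+a\Phi+b\Phi n_M$. Comparison with (\ref{K}) proves the first claim.

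Now consider a non-zero matrix element from $(\nu_1,\dots,\nu_M)$ to $(\nu_2',\dots,\nu_M')$ with final level $\nu'_{M+1}\in\{0,1\}$. The level after site $x$ is $j_x=\sum_{y\le x}(\nu_y-\nu_y')$, where $\nu_1'=0$. Since $C\ket0=D\ket0=0$, we have $\nu'_{x+1}\le j_x$, that is,
\[
\nu_2'+\dots+\nu_{x+1}'\le\nu_1+\dots+\nu_x\qquad(1\le x\le M).
\]
The matrix is therefore triangular with respect to the partial order given by partial sums. On its diagonal $\nu'_{x+1}=\nu_x=j_x$, and every factor is one of $\bra0A\ket0$, $\bra1B\ket0$, $\bra0C\ket1$, $\bra1D\ket1$. All four equal $1$.
\end{proof}

\subsection{Positivity}

\begin{theorem}\label{pos}
Let $\Delta$ be real, $\beta=\bar\alpha\notin\mathbb R$ and $n\ge1$. Restrict $H$ to the sectors with $N\le n$. For every $M\ge2$ the following hold.
\begin{enumerate}
\item[(i)] If $|p_j|\le1$ for $1\le j\le n$, the spectrum is real.
\item[(ii)] If $|p_j|<1$ for $1\le j\le\min(n,m-1)$, a metric commuting with $N$ is
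\begin{equation}\label{metric}
\eta=\Phi^*W\Phi,\qquad W\ket j=w_j\ket j,\qquad
w_j=\begin{cases}\displaystyle\prod_{i=1}^j\frac{[i]^2\,|p_{i-1}|^2}{1-|p_i|^2},&j<m,\\ 0,&j\ge m.\end{cases}
\end{equation}
\end{enumerate}
In particular, $H$ is quasi-Hermitian on all of $V^{\otimes M}$ when $\Delta=\cos\gamma$ and $\alpha\in\lens$.
\end{theorem}

\begin{proof}
Only levels $j\le n$ occur. Since $b=\bar a$, we have $\tilde p_j=\bar p_j$. By (\ref{u}) the matrix $\hat K$ is real. It is symmetric except for the off-diagonal entries $u_j,v_j$ in (\ref{G}), which satisfy
\[
u_jv_j=|p_{j-1}|^2(1-|p_j|^2).
\]

(i) Regard these off-diagonal entries as independent variables. Conjugation by a function of the level rescales $(u_j,v_j)$ to $(t_ju_j,v_j/t_j)$ with arbitrary $t_j\ne0$. So the characteristic polynomial of $\hat K$ in each sector depends on them only through the products $u_jv_j$. These are non-negative, and replacing both entries by $\sqrt{u_jv_j}$ gives a real symmetric matrix with the same spectrum. By Proposition \ref{inter}, the spectrum of $K$ is contained in that of $\hat K$.

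(ii) We have $w_ju_j=w_{j-1}v_j$. For $j<m$ this follows from (\ref{u}), and for $j\ge m$ both sides vanish because $v_m=0$. Hence $W\hat K$ is real symmetric, and $\eta K=\Phi^*W\hat K\Phi$ is Hermitian. This is (\ref{eta}). Finally, $W\ge0$ and $w_0,w_1>0$, so $\eta>0$ by the second part of Proposition \ref{inter}.

The last assertion follows from Lemma \ref{discs} with $n=M$.
\end{proof}

For $\alpha\in\lens$, the injective map $W^{1/2}\Phi$ thus intertwines $H$ with a Hermitian chain of $M-1$ spins whose last spin is coupled to an impurity with $\min(m,M+1)$ levels. At $\Delta=0$ the impurity is one more spin and the map is bijective. In that case $H$ is similar to the XX chain with last coupling $\sqrt{1-|\alpha|^2}$ and the single field term $(\Re\alpha)\,\sigma^z_M$. The long range hopping found in \cite{K} can therefore be avoided by another choice of similarity transformation.

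For a chain of fixed length only finitely many discs matter.

\begin{corollary}\label{finite}
Let $\Delta=\cos\gamma\in(-1,1)$ and $\beta=\bar\alpha$. The chain of length $M$ is quasi-Hermitian if
\[
|\alpha|^2+2\sin\gamma\,|\Re\alpha|\max_{1\le j\le\min(M/2,\,m-1)}|\cot j\gamma|<\sin^2\gamma .
\]
\end{corollary}

\begin{proof}
We may assume $\alpha\notin\mathbb R$. For $N\le M/2$ use (\ref{disc}) and Theorem \ref{pos}. Spin reversal maps the remaining sectors to these and replaces $\alpha$ by $-\alpha$.
\end{proof}

\section{Boundary bound states and complex eigenvalues}

In this section $\Delta$ is real and $\beta=\bar\alpha\notin\mathbb R$. Label $N$-particle states by positions $x_1<\dots<x_N$, regarded as points of $\mathbb Z^N$. The restriction $K_{M,N}$ of $K$ to this sector is the adjacency operator of the set of allowed points plus the potential
\begin{equation}\label{pot}
2\Delta\big(\#\{i:x_{i+1}=x_i+1\}-N\big)+a\,\delta_{x_1,1}+b\,\delta_{x_N,M}.
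\end{equation}
Let $K_N^+$ be the corresponding bounded operator on $\ell^2$ for the half-line $\{1,2,\dots\}$, without the $b$-term. Let $K_N^-$ be its complex conjugate, which describes the right end. Let $K_N^0$ be the self-adjoint operator for the whole line, without boundary terms. For $N=0$ all three are the zero operator on $\mathbb C$.

\subsection{Bound states on the half-line}

The following states are the boundary strings of the Bethe ansatz; compare \cite{SS,WLSW}.

\begin{lemma}\label{bound}
Suppose $n$ is the least positive integer with $|p_n|>1$. Then $K_n^+$ has the eigenvalue
\begin{equation}\label{eps}
\varepsilon_n=\alpha-\Delta+\frac{p_{n-1}}{p_n},\qquad
\Im\varepsilon_n=(1-|p_n|^{-2})\Im\alpha\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $z_j=p_{j-1}/p_j$, $x_0=0$, and
\[
\psi(x)=\prod_{j=1}^nz_j^{x_j}=\prod_{j=1}^n\Big(\frac{p_{j-1}}{p_n}\Big)^{x_j-x_{j-1}} .
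\]
This is square summable over the allowed points, because $|p_{j-1}|\le1<|p_n|$. The sum of $\psi$ over all $2n$ neighbours of $x$ in $\mathbb Z^n$ is $\sum_j(z_j+z_j^{-1})\psi(x)$. If $x_{j+1}=x_j+1$, two of these neighbours are forbidden, and they contribute $(z_j+z_{j+1}^{-1})\psi(x)=2\Delta\psi(x)$. If $x_1=1$, one more is forbidden, and it contributes $a\psi(x)$. The potential (\ref{pot}) supplies exactly these missing terms. So $\psi$ is an eigenvector with eigenvalue
\[
\sum_{j=1}^n(z_j+z_j^{-1}-2\Delta)=\sum_{j=1}^n\Big(\frac{p_{j-1}}{p_j}-\frac{p_{j-2}}{p_{j-1}}\Big)=\frac{p_{n-1}}{p_n}+a-2\Delta .
\]
The Wronskian of $p$ and $\bar p$ gives $\Im(p_{n-1}\bar p_n)=-\Im\alpha$, which yields the imaginary part.
\end{proof}

\subsection{From the half-line to finite chains}

For a non-normal matrix, an approximate eigenvector need not indicate a nearby eigenvalue. To pass to finite $M$ we therefore need a resolvent bound. We obtain it by the localisation method familiar from many-body Schr\"odinger operators \cite[Ch.~3]{CFKS}.

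\begin{lemma}\label{loc}
Let $Y\subset X\subset\mathbb Z^N$, and let $\mathcal K$ be the adjacency operator on $\ell^2(X)$ plus a bounded complex potential. Let $\ell\ge2$ be an integer. Suppose $\|\mathcal Kf\|\ge c\|f\|$ whenever $f$ is supported in the intersection of $Y$ with a cube of side $\ell$. Then $\|\mathcal Kf\|\ge(c-2\pi N/\ell)\|f\|$ for every $f$ supported in $Y$.
\end{lemma}

\begin{proof}
Let $\chi(t)=\sqrt{2/\ell}\,\sin(\pi t/\ell)$ for $0\le t\le\ell$, and let $\chi(t)=0$ otherwise. For $y\in\mathbb Z^N$ put $\chi_y(x)=\prod_i\chi(x_i-y_i)$. Then $\sum_y\chi_y^2=1$, and for neighbours $x,x'$
\[
\sum_y(\chi_y(x)-\chi_y(x'))^2=2-2\cos(\pi/\ell)\le\pi^2/\ell^2 .
\]
Each point has at most $2N$ neighbours, so the Cauchy--Schwarz inequality gives $\sum_y\|[\mathcal K,\chi_y]f\|^2\le(2\pi N/\ell)^2\|f\|^2$. Therefore
\[
c\|f\|\le\Big(\sum_y\|\mathcal K\chi_yf\|^2\Big)^{1/2}\le\|\mathcal Kf\|+\frac{2\pi N}{\ell}\|f\|.\qedhere
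\]
\end{proof}

We use two standard facts. First, the spectrum of a sum of two commuting bounded operators lies in the sum of their spectra. Second, suppose that $\mathcal K-\lambda$ has closed range and finite-dimensional kernel for all $\lambda$ in a connected open set, and is invertible at one point of that set. Then the spectrum of $\mathcal K$ is discrete in that set \cite[Ch.~IV, \S5]{Kato}.

\begin{proposition}\label{conv}
Let $N\ge1$ and suppose that $K_j^+$ has real spectrum for all $j<N$. Then for every non-real $\lambda_0$ in the spectrum of $K_N^+$, the distance from $\lambda_0$ to the spectrum of $K_{M,N}$ tends to zero as $M\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the non-real spectrum of $K_N^+$ is discrete.} Fix $\lambda\notin\mathbb R$. The operators
\begin{equation}\label{cl1}
K_j^+\otimes1+1\otimes K^0_{N-j}-\lambda,\qquad0\le j<N,
\end{equation}
are invertible, so they have a common lower bound $c>0$. Choose an integer $\ell\ge2$ with $\ell\ge4\pi N/c$, and let $Y$ be the set of allowed points with $x_N\ge N(2\ell+2)$.

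At any point of $Y$, some gap $x_{j+1}-x_j$ with $0\le j<N$ and $x_0=0$ is at least $2\ell+2$. The same gap is at least $2$ throughout any cube of side $\ell$ containing that point. Such a gap forbids no hop and contributes nothing to (\ref{pot}). On functions supported in the cube, $K_N^+-\lambda$ therefore acts exactly as the $j$-th operator in (\ref{cl1}).

By Lemma \ref{loc}, $K_N^+-\lambda$ is bounded below on $\ell^2(Y)$, which has finite codimension. It thus has closed range and finite-dimensional kernel. It is invertible for large $|\lambda|$, so the spectrum of $K_N^+$ is discrete in both open half-planes. By conjugation the same holds for $K_N^-$.

\emph{Step 2: a uniform resolvent bound.} By Step 1 there are arbitrarily small circles $\Gamma$ around $\lambda_0$ which avoid the real axis and the spectra of $K_N^\pm$. For $\lambda\in\Gamma$ the operators
\begin{equation}\label{cl2}
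K_j^+\otimes1+1\otimes K^-_{N-j}-\lambda,\qquad0\le j\le N,
\end{equation}
are invertible: for $0<j<N$ by hypothesis, and for $j=0,N$ by the choice of $\Gamma$. By compactness they have a common lower bound $c>0$ on $\Gamma$.

Choose $\ell$ as before for this $c$, and let $M+1\ge(N+1)(2\ell+2)$. Put $x_0=0$ and $x_{N+1}=M+1$. In every cube of side $\ell$ containing an allowed point, one of the $N+1$ gaps is at least $2$ throughout. On functions supported in that cube, $K_{M,N}-\lambda$ acts as one of the operators (\ref{cl2}), once the particles beyond the gap are counted from the right end. Lemma \ref{loc} gives
\[
\|(K_{M,N}-\lambda)^{-1}\|\le2/c\qquad(\lambda\in\Gamma).
\]

\emph{Step 3: the maximum principle.} Suppose that for infinitely many $M$ there is no eigenvalue inside $\Gamma$. For all large such $M$, the last bound then also holds at $\lambda_0$. For finitely supported $f$ and large $M$ we have $K_{M,N}f=K_N^+f$. It follows that $\|(K_N^+-\lambda_0)f\|\ge\frac c2\|f\|$ for these $f$, and by density for all $f$. But $\lambda_0$ is a boundary point of the spectrum of $K_N^+$, hence an approximate eigenvalue. This is a contradiction.
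\end{proof}

\begin{theorem}\label{neg}
Suppose $n$ is the least positive integer with $|p_n|>1$. Then the sectors with $N<n$ have real spectrum for every $M$. In the sector $N=n$, the operator $H-E_0$ has eigenvalues which converge to the non-real number (\ref{eps}) as $M\to\infty$.
\end{theorem}

\begin{proof}
The first claim is trivial for $n=1$ and otherwise follows from Theorem \ref{pos}(i). Together with Proposition \ref{conv} it shows, by induction on $N$, that $K_N^+$ has real spectrum for all $N<n$. Now apply Proposition \ref{conv} with $N=n$ to the eigenvalue of Lemma \ref{bound}.
\end{proof}

\section{Boundary fields on the edge of the lens}

By Lemma \ref{discs} and Theorem \ref{pos}(i), the spectrum is real on all of $\overline{\lens}$. Jordan blocks can occur at the boundary, as they do for $\Delta=0$ \cite{K}. The next result shows that they are exceptional.

\begin{proposition}\label{edge}
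Let $\Delta=\cos\gamma$ and $\beta=\bar\alpha$, and fix $M$. If $\gamma/\pi$ is irrational, $H$ is diagonalisable at both endpoints of $\lens$. If $\gamma/\pi$ is rational, it is diagonalisable on the boundary of $\lens$ outside a finite set of algebraic numbers.
\end{proposition}

\begin{proof}
At $\alpha=\pm i\sin\gamma$ the Hamiltonian is, up to a constant, the sum of the generators in a representation of the Temperley--Lieb algebra with loop weight $-2\cos\gamma$. By \cite[Theorem 1]{MRRS}, for real loop weight this sum is self-adjoint with respect to an inner product on every standard module. For irrational $\gamma/\pi$ the algebra is semisimple and the standard modules are its irreducible modules \cite[\S2]{MRRS}. This proves the first claim.

Let $\gamma=\pi l/m$ and $t=\sin\gamma\cot(\pi/m)$. Each boundary arc lies on one of the two complex curves
\[
\beta=\frac{\sin^2\gamma\mp t\alpha}{\alpha\pm t}.
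\]
Along such a curve $H=H(\alpha)$ is a matrix over the field $\overline{\mathbb Q}(\alpha)$. Let $f(\lambda;\alpha)$ be the monic square-free part of its characteristic polynomial over that field. Outside a finite set of algebraic values of $\alpha$, the polynomial $f(\,\cdot\,;\alpha)$ has simple roots, and these are exactly the eigenvalues of $H(\alpha)$.

For real $\alpha$ outside this set, $\beta$ is real as well. Then $H(\alpha)$ is real symmetric, so $f(H(\alpha);\alpha)=0$. This identity is rational in $\alpha$ and hence holds identically. Thus $H(\alpha)$ is diagonalisable outside the finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). Assume (b). By Lemma \ref{reduce}, $\Delta$ is real and $\beta=\bar\alpha\notin\mathbb R$. By Theorem \ref{neg}, $|p_j|\le1$ for all $j\ge1$, and Lemma \ref{discs} gives (c). Finally, (c) implies (a) by Lemma \ref{discs} and Theorem \ref{pos}(i). The statement on quasi-Hermiticity follows from Theorem \ref{pos}(ii) and Proposition \ref{edge}.
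\end{proof}

The additional constraints placed on the metric in \cite{K} can also be met.

\begin{corollary}
Let $\Delta$ be real and $\beta=\bar\alpha$. If $H$ is quasi-Hermitian, it has a metric with $[\eta,N]=0$ and $P\eta P=T\eta T=\eta^{-1}$. The operator $\mathcal C=P\eta$ then satisfies $\mathcal C^2=1$ and $[\mathcal C,H]=[\mathcal C,PT]=0$.
\end{corollary}

\begin{proof}
Choose a metric in each sector and add its conjugate under $PT$. This gives a metric $\eta_0$ commuting with $N$ and $PT$. Then $\eta_1=P\eta_0^{-1}P$ is another such metric, and $\eta_0^{-1}\eta_1$ commutes with $H$. Hence the geometric mean $\eta=\eta_0(\eta_0^{-1}\eta_1)^{1/2}$ is again a metric commuting with $N$ and $PT$. The geometric mean of positive matrices is symmetric in its arguments and commutes with inversion and unitary conjugation \cite[Ch.~4]{Bh}. This gives $P\eta P=\eta^{-1}$, from which the other relations follow.
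\end{proof}

\section{Results for the XYZ chain with non-diagonal fields}

We now consider a chain without a conserved particle number,
\begin{equation}\label{Hxyz}
2H_{\rm XYZ}=\sum_{x=1}^{M-1}S_{x,x+1}+\bh_L\cdot\boldsymbol\sigma_1+ig_L\sigma_1^z+\bh_R\cdot\boldsymbol\sigma_M-ig_R\sigma^z_M .
\end{equation}
Here $S=J_x\,\sigma^x\otimes\sigma^x+J_y\,\sigma^y\otimes\sigma^y+J_z\,\sigma^z\otimes\sigma^z$ and $\boldsymbol\sigma=(\sigma^x,\sigma^y)$. The fields are $\bh_{L},\bh_R\in\mathbb R^2$ and $g_L,g_R\in\mathbb R$. The couplings are real with $\min(J_x,J_y)>|J_z|$. Put $J=\operatorname{diag}(J_x,J_y)$ and
\begin{gather*}
\bn(\phi)=(\cos\phi,\sin\phi),\qquad \bt(\phi)=(-\sin\phi,\cos\phi),\\
\omega=\sqrt{|J\bt|^2-J_z^2},\qquad \mu_L=g_L-\bh_L\cdot\bt,\qquad \mu_R=g_R+\bh_R\cdot\bt .
\end{gather*}

\begin{theorem}\label{xyz}
Suppose that $|\mu_L|<\omega$ and $|\mu_R|<\omega$ for all $\phi$, and that
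\begin{equation}\label{bal}
\int_0^{2\pi}\log\frac{\omega+\mu_L}{\omega-\mu_L}\,\frac{d\phi}{\omega}
=\int_0^{2\pi}\log\frac{\omega+\mu_R}{\omega-\mu_R}\,\frac{d\phi}{\omega}.
\end{equation}
Then $H_{\rm XYZ}$ is quasi-Hermitian for every $M\ge2$.
\end{theorem}

For complex conjugate fields, $\bh_L=\bh_R$ and $g_L=g_R$, condition (\ref{bal}) holds automatically by the substitution $\phi\to\phi+\pi$.

The proof uses product states labelled by walks. Such states go back to Baxter \cite{Ba}, and were applied to open chains by Zhang, Kl\"umper and Popkov \cite{ZKP}. We derive the required relations directly and show that the Hamiltonian acts on the walks with positive flip amplitudes satisfying detailed balance.

\subsection{Product states labelled by walks}

Let $e(\phi)=(e^{-i\phi/2},e^{i\phi/2})^t/\sqrt2$ in the basis where $\sigma^z=\operatorname{diag}(1,-1)$, and let $\dot e(\phi)=e(\phi+\pi)$. Then
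\begin{equation}\label{e}
\boldsymbol\sigma e=\bn\,e+\bt\,\dot e,\qquad i\sigma^ze=-\dot e,\qquad
e(\phi+d)=\cos\tfrac d2\,e(\phi)+\sin\tfrac d2\,\dot e(\phi).
\end{equation}
With primes denoting evaluation at a second angle $\phi'$, it follows that
\begin{equation}\label{Se}
S\,e\otimes e'=(\bn\cdot J\bn')\,e\otimes e'+(\bt\cdot J\bn')\,\dot e\otimes e'+(\bn\cdot J\bt')\,e\otimes\dot e'+(\bt\cdot J\bt'-J_z)\,\dot e\otimes\dot e'.
\end{equation}
Put $\rho=|J\bt|$. Define smooth periodic functions $\theta\in(-\frac\pi2,\frac\pi2)$ and $\xi\in(0,\pi)$ by
\[
\bt\cdot J\bt+i\,\bt\cdot J\bn=\rho e^{i\theta},\qquad J_z+i\omega=\rho e^{i\xi}.
\]
Since $\bt\cdot J\bt>J_z$, we have $|\theta|<\xi$. Also
\[
\bt\cdot J\bt'+i\,\bt\cdot J\bn'=\rho\, e^{i(\theta+\phi'-\phi)} .
\]
So $\bt\cdot J\bt'=J_z$ holds exactly when $\phi'\equiv\tau_\pm(\phi):=\phi\pm\xi-\theta$ modulo $2\pi$, and then $\bt\cdot J\bn'=\pm\omega(\phi)$.

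Write $\tau=\tau_+$ and take $\phi'=\tau(\phi)$. The relation $\bt\cdot J\bt'=J_z$ is symmetric, so $|\bn\cdot J\bt'|=\omega(\phi')$. Differentiating it gives $\bn\cdot J\bt'+\omega(\phi)\,d\tau/d\phi=0$. Thus $d\tau/d\phi$ never vanishes, and it is positive because $\tau(\phi)-\phi$ is periodic. Hence
\begin{equation}\label{tau}
\bn\cdot J\bt'=-\omega(\phi'),\qquad \frac{d\tau}{d\phi}=\frac{\omega(\tau\phi)}{\omega(\phi)}.
\end{equation}
The first equation shows that $\tau_-(\phi')\equiv\phi$. Both $\phi'-\phi$ and $\phi'-\tau_-(\phi')$ lie in $(0,2\pi)$, so $\tau_-=\tau^{-1}$. The second equation shows that $\tau$ is a rigid rotation of the circle in the coordinate $\int d\phi/\omega$.

Fix an angle $\phi_0$, to be chosen later, and put
\[
\phi_j=\tau^j(\phi_0),\qquad \rho_j=\rho(\phi_j),\qquad s_j=\sin\tfrac12(\phi_j-\phi_{j-1})>0 .
\]
A \emph{walk} is a sequence of integers $z=(z_0,\dots,z_M)$ with $z_0$ even and steps $\epsilon_x=z_x-z_{x-1}=\pm1$. Set $y_x=\min(z_{x-1},z_x)$ and
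\[
\ket z=e(\phi_{y_1})\otimes\dots\otimes e(\phi_{y_M}).
\]
For fixed $z_0$ these $2^M$ vectors form a basis. This follows by induction on $M$, since $e(\phi_{j-1})$ and $e(\phi_j)$ are linearly independent. A \emph{flip} at $x$ changes $z_x$ from $j\pm1$ to $j\mp1$ when all its neighbouring heights equal $j$. For $x=0,M$ there is only one neighbour.

\begin{lemma}\label{flip}
The vector $2H_{\rm XYZ}\ket z$ is a real multiple of $\ket z$ plus the sum over all flips $z\to\tilde z$ of $c(z\to\tilde z)\ket{\tilde z}$, with amplitudes
\[
\begin{array}{c|c|c}
&j+1\to j-1&j-1\to j+1\\ \hline
x=0&(\omega+\mu_L)(\phi_j)/s_j&(\omega-\mu_L)(\phi_{j-1})/s_j\\
0<x<M&2\rho_js_{j+1}/s_j&2\rho_{j-1}s_{j-1}/s_j\\
x=M&(\omega-\mu_R)(\phi_j)/s_j&(\omega+\mu_R)(\phi_{j-1})/s_j
\end{array}
\]
\end{lemma}

\begin{proof}
Let $e,e'$ be the factors at sites $x,x+1$, and write
\[
S\,e\otimes e'=\epsilon_x\,\omega\,\dot e\otimes e'-\epsilon_{x+1}\,\omega'\,e\otimes\dot e'+R .
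\]
If $\epsilon_x=\epsilon_{x+1}$, then $\phi'=\tau^{\epsilon_x}(\phi)$, and by (\ref{Se}) and (\ref{tau}) the remainder $R$ is a real multiple of $e\otimes e'$.

If $\epsilon_x=-\epsilon_{x+1}=\epsilon$, then $\phi'=\phi$. Put $d=\xi+\epsilon\theta$ and $\tilde d=\xi-\epsilon\theta$. The coefficients in $R$ of $\dot e\otimes e+e\otimes\dot e$ and of $\dot e\otimes\dot e$ are, respectively,
\[
\rho(\sin\theta-\epsilon\sin\xi)=-2\epsilon\rho\cos\tfrac d2\sin\tfrac{\tilde d}2,\qquad
\rho(\cos\theta-\cos\xi)=2\rho\sin\tfrac d2\sin\tfrac{\tilde d}2 .
\]
By (\ref{e}), up to a real multiple of $e\otimes e$,
\[
R=2\rho\,\frac{\sin(\tilde d/2)}{\sin(d/2)}\;e(\phi-\epsilon d)\otimes e(\phi-\epsilon d).
\]
Since $\phi-\epsilon d=\tau^{-\epsilon}(\phi)$ and $\phi+\epsilon\tilde d=\tau^\epsilon(\phi)$, this is the middle row of the table.

The terms containing $\omega$ cancel between consecutive bonds. Together with the boundary fields they leave a real multiple of $\ket z$, the term $(\epsilon_1\omega-\mu_L)\dot e$ at site $1$, and the term $(\mu_R-\epsilon_M\omega)\dot e$ at site $M$. By (\ref{e}), $\dot e(\phi_{j-1})$ equals $e(\phi_j)/s_j$ up to a real multiple of $e(\phi_{j-1})$. Likewise $\dot e(\phi_j)$ equals $-e(\phi_{j-1})/s_j$ up to a real multiple of $e(\phi_j)$. This gives the other two rows.
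\end{proof}

\subsection{Detailed balance and the metric}

\begin{proof}[Proof of Theorem \ref{xyz}]
All amplitudes in Lemma \ref{flip} are positive. Define positive functions $w_L$ on $2\mathbb Z$ and $w_R$ on $M+2\mathbb Z$ by $w_L(0)=w_R(M)=1$ and
\[
\frac{w_L(j+1)}{w_L(j-1)}=\sqrt{\frac{\rho_j}{\rho_{j-1}}}\,\frac{(\omega-\mu_L)(\phi_{j-1})}{(\omega+\mu_L)(\phi_j)},\qquad
\frac{w_R(j+1)}{w_R(j-1)}=\sqrt{\frac{\rho_j}{\rho_{j-1}}}\,\frac{(\omega+\mu_R)(\phi_{j-1})}{(\omega-\mu_R)(\phi_j)} .
\]
Give each walk the weight
\[
w(z)=w_L(z_0)\,w_R(z_M)\prod_{x=1}^M\rho_{y_x}^{-1/2}\prod_{x=1}^{M-1}s_{z_x}^{-1}.
\]
Each row of the table then satisfies
\begin{equation}\label{db}
w(z)\,c(z\to\tilde z)=w(\tilde z)\,c(\tilde z\to z).
\end{equation}

There are infinitely many walks, so we must control the growth of $\Omega_i=w_L(2i)\,w_R(2i+M)$. We have $\log(\Omega_{i+1}/\Omega_i)=F(\phi_{2i})$ for a continuous periodic function $F$ that depends on neither $i$ nor $\phi_0$. Since $\tau$ preserves $d\phi/\omega$, condition (\ref{bal}) says that $F$ has mean zero for this measure.

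Under the rotation $\tau^2$, the forward and backward averages of $F$ converge uniformly to a common continuous function with the same mean. This is clear for exponentials in the rotation coordinate and follows in general by uniform approximation. The limit has mean zero, so it vanishes somewhere. Choose $\phi_0$ to be such a zero. Then $\log\Omega_i=o(|i|)$ as $i\to\pm\infty$. With $\Sigma_r=\sum_{|i|\le r}\Omega_i$, we obtain
\begin{equation}\label{fol}
\liminf_{r\to\infty}\frac{\Omega_r+\Omega_{-r}}{\Sigma_r}=0,
\end{equation}
since otherwise $\Sigma_r$ would grow exponentially.

Now put
\[
\Theta_r=\frac1{\Sigma_r}\sum_{|z_0|\le2r}w(z)\,\ket z\bra z .
\]
The operator $\sum_{z_0=2i}\ket z\bra z$ is positive definite and is a continuous periodic function of $\phi_{2i}$. For $z_0=2i$, the ratio $w(z)/\Omega_i$ lies between two positive constants independent of $i$. Hence $c_1\le\Theta_r\le c_2$ with constants $c_1,c_2>0$ independent of $r$.

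By Lemma \ref{flip} and (\ref{db}), all terms of $H_{\rm XYZ}\Theta_r-\Theta_rH_{\rm XYZ}^*$ cancel except those in which $z_0=\pm2r$ flips out of the range of summation. Their total norm is $O((\Omega_r+\Omega_{-r})/\Sigma_r)$. By (\ref{fol}) and compactness, a subsequence of $\Theta_r$ converges to some $\Theta\ge c_1$ with $H_{\rm XYZ}\Theta=\Theta H_{\rm XYZ}^*$. Then $\eta=\Theta^{-1}$ is a metric.
\end{proof}

\section{Conclusions}

For the XXZ chain with diagonal boundary fields, reality of the spectrum at all lengths is governed by one sequence of inequalities, $|p_j|\le1$. While they hold, the chain has the spectrum of part of a Hermitian impurity model. The first one that fails produces a boundary bound state with non-real energy. The free chain sees only $|p_1|\le1$, which explains the unit disc of \cite{K}. A similar dependence on the denominator of $\gamma/\pi$ is known for the quasi-local charges of the XXZ chain \cite{PI}.

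Two questions are not settled here. At fixed finite $M$ the domain of quasi-Hermiticity can be larger than the lens, as Corollary \ref{finite} shows, and we have determined neither this domain nor the exceptional points on the arcs. For the XYZ chain, Theorem \ref{xyz} gives sufficient conditions only. When $J_x=J_y$ and $\bh_L=\bh_R=0$, Theorem \ref{main} shows that they are also necessary up to the endpoints. We do not know the exact domain in the general case.

\begin{thebibliography}{99}
\bibitem{K} C. Korff, PT symmetry of the non-Hermitian XX spin-chain: non-local bulk interaction from complex boundary fields, J. Phys. A 41 (2008) 295206, arXiv:0803.4500.
\bibitem{SGH} F. G. Scholtz, H. B. Geyer and F. J. W. Hahne, Quasi-Hermitian operators in quantum mechanics and the variational principle, Ann. Phys. 213 (1992) 74.
\bibitem{JS} L. Jin and Z. Song, Solutions of PT symmetric tight-binding chain and its equivalent Hermitian counterpart, arXiv:0904.1513.
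\bibitem{B} J. L. Barnett, Locality and exceptional points in pseudo-Hermitian physics, arXiv:2306.04044.
\bibitem{BJ} J. L. Barnett and Y. N. Joglekar, Effects of detuning on PT-symmetric, tridiagonal, tight-binding models, arXiv:2302.13204.
\bibitem{KW} C. Korff and R. Weston, PT symmetry on the lattice: the quantum group invariant XXZ spin chain, J. Phys. A 40 (2007) 8845.
\bibitem{MRRS} A. Morin-Duchesne, J. Rasmussen, P. Ruelle and Y. Saint-Aubin, On the reality of spectra of $U_q(sl_2)$-invariant XXZ Hamiltonians, J. Stat. Mech. (2016) 053105, arXiv:1502.01859.
\bibitem{WLSW} H.-R. Wang, B. Li, F. Song and Z. Wang, Scale-free non-Hermitian skin effect in a boundary-dissipated spin chain, arXiv:2301.11896.
\bibitem{KPA} P. Kattel, P. R. Pasnoori and N. Andrei, Exact solution of a non-Hermitian PT-symmetric spin chain, arXiv:2301.06004.
\bibitem{S} B. Sutherland, Two-dimensional hydrogen bonded crystals without the ice rule, J. Math. Phys. 11 (1970) 3183.
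\bibitem{P} T. Prosen, Exact nonequilibrium steady state of a strongly driven open XXZ chain, Phys. Rev. Lett. 107 (2011) 137201.
\bibitem{SS} S. Skorik and H. Saleur, Boundary bound states and boundary bootstrap in the sine-Gordon model with Dirichlet boundary conditions, J. Phys. A 28 (1995) 6605.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Bh} R. Bhatia, \emph{Positive Definite Matrices}, Princeton University Press, 2007.
\bibitem{Ba} R. J. Baxter, Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I, II, Ann. Phys. 76 (1973) 1, 25.
\bibitem{ZKP} X. Zhang, A. Kl\"umper and V. Popkov, Invariant subspaces and explicit Bethe vectors in the integrable open spin 1/2 XYZ chain, arXiv:2204.05732.
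\bibitem{PI} T. Prosen and E. Ilievski, Families of quasilocal conservation laws and quantum spin transport, Phys. Rev. Lett. 111 (2013) 057203.
\end{thebibliography}

\end{document}
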